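\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\De}{\mathbf{D}}
\newcommand{\Rt}{\mathcal{R}}
\newcommand{\Kc}{\mathcal{K}}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}

\begin{document}
\title{Least Action for Smooth Flows of Viscous Incompressible Drops
and the Wasserstein Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider smooth incompressible flows that carry a bounded smooth domain in
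$\R^d$, $d\geq2$, exactly onto another one. The action of a flow is the sum of
a kinetic term and the viscous dissipation in the moving domain. We prove that,
for every value of the viscosity, the infimum of the action is the squared
Wasserstein distance of the two domains, and that it is attained only for
translates. The same holds for a power-law dissipation with exponent $p$ if and
only if $p\leq d$. The proof uses solenoidal cut-offs of singular flows, which
open and close cracks at negligible cost without changing the topology.
\end{abstract}

\noindent{\bf Key words:} Least action principle, shape space, viscous
dissipation, free boundary, Wasserstein distance, geodesic distance

\noindent{\bf AMS-Classification:} Primary: 49Q22; Secondary: 35Q35, 35R35,
58D05, 58E10

\section{Introduction}

We consider a drop of an incompressible viscous fluid that is surrounded by
vacuum, and we ask for the cheapest way to deform it from a shape $\Omega_0$
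into a shape $\Omega_1$. The drop occupies the domain
$\Omega_t=\Phi_t(\Omega_0)\subset\R^d$ at time $t$, where
\begin{alignat}{2}
\partial_t\Phi_t&=u(t,\Phi_t)&\qquad&\text{in }[0,1]\times\R^d,\label{eq:1}\\
\Div u&=0&&\text{in }[0,1]\times\R^d,\label{eq:2}\\
\Phi_0=\id,\quad\Phi_1(\Omega_0)&=\Omega_1.\label{eq:3}
\end{alignat}
Here $u$ is the velocity and $\Phi$ is the flow map. Only the final shape is
prescribed, not the final positions of the particles. The cost of the flow is
the action
\begin{equation}\label{eq:action}
\mathcal A_{\nu,p}(\Phi)=\int_0^1\int_{\Omega_t}
\left(|u|^2+\nu|\De u|^p\right)dx\,dt,
\end{equation}
where $\De u=\frac12(\nabla u+\nabla u^T)$, $\nu\geq0$ is a viscosity, and
$1\le p<\infty$. For a Newtonian fluid we have $p=2$. Then \eqref{eq:action} is
the path energy of a first order Sobolev metric on the space of shapes, and its
infimum is the squared geodesic distance. The Cauchy--Schwarz inequality gives
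\begin{equation}\label{eq:lower}
\int_0^1\int_{\Omega_t}|u|^2\,dx\,dt\geq\int_{\Omega_0}|\Phi_1(x)-x|^2\,dx
\geq W^2:=\min_{\mathsf T}\int_{\Omega_0}|\mathsf T(x)-x|^2\,dx,
\end{equation}
where $\mathsf T$ runs through the measure preserving maps from $\Omega_0$ to
$\Omega_1$. Thus $W$ is the Wasserstein distance of the two shapes.

If the density may vary, then $W^2$ is the least kinetic action by a theorem of
Benamou and Brenier~\cite{BB}. The incompressible problem with $\nu=0$ was
studied by Liu, Pego, and Slep\v cev~\cite{LPS}, and a related metric on smooth
planar shapes was introduced by Schmitzer and Schn\"orr~\cite{SS}. It is proved
in \cite{LPS} that the infimum over weak solutions of the transport equation
still equals $W^2$ and is typically not attained. The competitors used there
consist of countably many droplets, and the authors point out that their results
do not directly concern smooth deformations of smooth shapes. They also suggest
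that minimizing paths can only be restored by a term which prevents the cheap
creation of perimeter, for instance one that enforces regularity of the
velocity. The physically natural term of this kind is the viscous dissipation.
It was proposed as a metric on shapes by Fuchs, J\"uttler, Scherzer, and
Yang~\cite{FJSY}, and it is the basis of the computations of Wirth, Bar, Rumpf,
and Sapiro~\cite{WBRS} and of Rumpf and Wirth~\cite{RW}. In a fixed container a
bound on the dissipation does limit the formation of small scales, see Crippa
and De~Lellis~\cite{CDL} and Brenier, Otto, and Seis~\cite{BOS}. For
degeneracies of other geodesic distances we refer to Michor and
Mumford~\cite{MM}, Jerrard and Maor~\cite{JM1,JM2}, and Mio~\cite{Mio}.

In this article we determine the infimum of \eqref{eq:action} among smooth flows
for all $p\leq d$, in particular for Newtonian fluids in every dimension
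$d\geq2$. Neither smoothness, nor conservation of the topology, nor viscosity
raises it above $W^2$. To our knowledge this is new even for $\nu=0$. We also
show that the restriction $p\leq d$ is sharp. Actions with an additional
perimeter term, as in \cite{WBRS}, are not treated.

An \emph{isotopy} is a smooth map $\Phi\colon[0,1]\times\R^d\to\R^d$ such that
every $\Phi_t$ is a diffeomorphism and $\Phi_0=\id$. It is \emph{incompressible}
if $\det\nabla\Phi_t\equiv1$, and \emph{admissible} if in addition
$\Phi_1(\Omega_0)=\Omega_1$. Our hypotheses on the shapes are the following.

\begin{assumption}\label{ass}
Let $d\geq2$, let $\Omega_0,\Omega_1\subset\R^d$ be bounded, connected, open
sets with $C^\infty$-boundary, and let there be at least one admissible
isotopy $g$.
\end{assumption}

\begin{thm}\label{thm:main}
Under Assumption~\ref{ass} there is for every $\eps>0$ an admissible isotopy
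whose velocity satisfies
\begin{equation}\label{eq:main}
\|u(t)\|_{L^2(\Omega_t)}\leq W+\eps,\qquad
\|\nabla u(t)\|_{L^d(\Omega_t)}\leq\eps\qquad\text{for all }t\in[0,1].
\end{equation}
Consequently, for all $\nu\geq0$ and $1\leq p\leq d$,
\[
\inf\{\mathcal A_{\nu,p}(\Phi):\Phi\text{ admissible}\}=W^2 .
\]
The infimum is attained if and only if $\Omega_1$ is a translate of $\Omega_0$.
\end{thm}

\begin{thm}\label{thm:sharp}
Under Assumption~\ref{ass}, let $\nu>0$ and $p>d$. Then the infimum of
$\mathcal A_{\nu,p}$ over the admissible isotopies is strictly larger than
$W^2$, unless $\Omega_1$ is a translate of $\Omega_0$.
\end{thm}

As in \cite{LPS}, the drop is divided into small pieces that follow the optimal
transport. Here the pieces stay connected by thin films, they have to change
their shape almost without dissipation, and all cuts must be closed exactly at
the end. Two of our tools have counterparts in the work of Jerrard and Maor
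\cite{JM1,JM2} on diffeomorphism groups: points are moved by fields of small
capacity, and thin strips are rescaled before one flows along them.

Section~\ref{sec:prelim} contains the notation and the known results that we
use. In Section~\ref{sec:approx} we construct an almost optimal isotopy from
$\Omega_0$ to $\Omega_1$ along which the fluid may expand. In
Section~\ref{sec:cut} we show that a body can be cut into cubes, and that a cube
can follow any volume preserving linear deformation, with arbitrarily small
dissipation. These results are combined in Section~\ref{sec:main}, where both
theorems are proved.

\section{Preliminaries}\label{sec:prelim}

We write $x=(x_1,x')\in\R\times\R^{d-1}$ and $Q=(-1,1)^d$. Composition of maps
is denoted by juxtaposition, and a dot denotes the time derivative. A map, or a
family of maps, is \emph{supported in} an open set $O$ if it is the identity
outside a fixed compact subset of $O$.

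For a smooth family $\Phi_t$ of embeddings of an open set of full measure, with
velocity $u$, and for a measurable set $A$ we put
\begin{gather*}
\Rt[\Phi]=\nabla\dot\Phi_t\,(\nabla\Phi_t)^{-1}=(\nabla u)(t,\Phi_t),\\
\ell(\Phi,A)=\int\|\Rt[\Phi]\|_{L^d(A)}\,dt,\qquad
m_p(\Phi,A)=\int\|\dot\Phi_t\|_{L^p(A)}\,dt .
\end{gather*}
If $\Phi_t$ preserves volume, the integrands equal
$\|\nabla u\|_{L^d(\Phi_t(A))}$ and $\|u\|_{L^p(\Phi_t(A))}$. The chain rule gives
\begin{equation}\label{eq:chain}
\Rt[\Phi\Psi]=\Rt[\Phi]+\nabla\Phi\,\Rt[\Psi]\,(\nabla\Phi)^{-1}
+\big((\dot\Psi\cdot\nabla)\nabla\Phi\big)(\nabla\Phi)^{-1},
\end{equation}
where the terms involving $\Phi$ are evaluated at $\Psi_t(x)$. For a fixed
volume preserving diffeomorphism $k$ we have $\ell(\Phi k,A)=\ell(\Phi,k(A))$.
Moreover, $\ell$ is subadditive in $A$, and by dominated convergence
\begin{equation}\label{eq:small}
\ell(\Phi,A_n)\to0\qquad\text{if }A_n\subset A,\ |A_n|\to0,\
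\ell(\Phi,A)<\infty .
\end{equation}
The same statements hold for $m_p$.

These lengths are invariant under reparametrization and reversal of time. Paths
are concatenated after making them constant near their endpoints, so that
smoothness is kept and lengths add. If a path has length $L$ with respect to a
continuous speed and $\eta>0$, then it has a parametrization on $[0,1]$ with
speed at most $L+\eta$: one uses the arc length of a smooth positive majorant of
the speed. With the bound $2(L+\eta)$ the path can also be made constant near
its endpoints.

The first result that we need is due to Brenier~\cite{Br} and
McCann~\cite{McC}, see also \cite[Section~2]{LPS}.

\begin{thm}\label{thm:OT}
The minimizer $\mathsf T$ in \eqref{eq:lower} is unique up to null sets and is
the gradient of a convex function. The image of Lebesgue measure on $\Omega_0$
under $(1-t)\id+t\mathsf T$ has a density $0\leq\mu_t\leq1$. There is a field $v$
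with $\partial_t\mu+\Div(\mu v)=0$ and $\int_0^1\int\mu|v|^2\,dx\,dt=W^2$.
\end{thm}

The second one is the disc theorem of Palais~\cite{Pa} and Cerf for several
discs, cf.\ \cite[Chapter~8, Section~3]{Hi}.

\begin{thm}\label{thm:disc}
Let $O\subset\R^d$, $d\geq2$, be open and connected, and let $D\subset O$ be a
finite disjoint union of closed balls. Then every smooth orientation preserving
embedding $D\to O$ extends to a diffeomorphism supported in $O$.
\end{thm}

On a bounded connected Lipschitz domain $O$, the Bogovski\u\i\ operator maps
functions $f\in C_0^\infty(O)$ with mean zero linearly and continuously to fields
$\mathcal Bf\in C_0^\infty(O)^d$ with $\Div\mathcal Bf=f$ and
$\|\mathcal Bf\|_{L^2}\leq C(O)\|f\|_{L^2}$, see \cite[Section~III.3]{Ga}. It
yields the following form of Moser's theorem~\cite{Mo}.

\begin{lem}\label{lem:moser}
Let $O$ be open and connected. Let $f_t>0$, $t\in[0,1]$, be a smooth family of
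functions with $f_t=1$ outside a compact subset of $O$ and
$\int(f_t-1)\,dx=0$. Then there is a smooth family of diffeomorphisms $\Pi_t$
supported in $O$ such that $f_t(\Pi_t)\det\nabla\Pi_t=1$, and $\Pi_t=\id$
whenever $f_t\equiv1$.
\end{lem}

\begin{proof}
After shrinking $O$ we may assume that it is a bounded connected Lipschitz
domain. Let $\Pi_t$ be the flow from $s=0$ to $s=1$ of the field
$\mathcal B(1-f_t)/(1-s+sf_t)$. This field transports the density $1-s+sf_t$,
which gives the claim.
\end{proof}

For $b\in\R$ and a closed discrete set $Z\subset\R^{d-1}$ let
\[
U(b,Z)=\R^d\setminus\big((-\infty,b]\times Z\big).
\]
If $U$ is such a set, a \emph{$U$-path} is a smooth family of injective maps
$E_t\colon U\to\R^d$, $t\in[0,T]$, with $E_0=\id$ and $\det\nabla E_t=1$. It may
be singular along the removed rays. The singularities can be cut off without
losing incompressibility.

\begin{lem}\label{lem:ext}
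Let $E$ be a $U$-path, let $\Kc\subset U$ be compact, and let $O$ be an open set
containing all $E_t(\Kc)$. Then there is an incompressible isotopy $P$,
parametrized on $[0,T]$ and supported in $O$, with $P_t=E_t$ near $\Kc$.
\end{lem}

\begin{proof}
The field $V_t=(\nabla E_t)^{-1}\dot E_t$ is divergence free in $U$. The set $U$
is smoothly contractible: first move $x_1$ linearly to $b+1$, then contract
$x'$. Hence Poincar\'e's homotopy formula gives $V_t=\Div A_t$ with
skew-symmetric matrices $A_t$ that are smooth in $(t,x)$. Choose
$\chi\in C_0^\infty(U)$ with $\chi=1$ near $\Kc$ and $E_t(\supp\chi)\subset O$
for all $t$. The push-forward of $\Div(\chi A_t)$ under $E_t$, extended by zero,
is smooth and divergence free. Its flow is the required $P$.
\end{proof}

By the case $Z=\emptyset$ we may and will assume that the isotopy $g$ in
Assumption~\ref{ass} has compact support.

\section{Approximate Flow}\label{sec:approx}

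In this section we ignore the viscosity and relax \eqref{eq:2}, by allowing the
density to drop below one at intermediate times.

\begin{thm}\label{thm:approx}
For every $\eps>0$ there is a compactly supported isotopy $h$ such that
$h_1(\Omega_0)=\Omega_1$, $\det\nabla h_1=1$ in $\R^d$, $\det\nabla h_t\geq1$ in
a fixed neighborhood of $\ol{\Omega_0}$ for all $t$, and
$m_2(h,\Omega_0)\leq W+\eps$.
\end{thm}

\begin{proof}
Let $V=|\Omega_0|=|\Omega_1|$ and let $\eta>0$ be small. In this proof $C$
depends only on $\Omega_0$ and $g$.

\emph{Step 1: Transport of most of the mass.}
We extend $\mu$ from Theorem~\ref{thm:OT} constantly in time, and $v$ by zero,
to $t\notin[0,1]$. With a standard mollifier $\varphi_\delta$ in $(t,x)$,
$0<\delta\leq\eta$, we put
\[
\mu^\delta=\delta+\varphi_\delta*\mu,\qquad
v^\delta=\frac{\varphi_\delta*(\mu v)}{\mu^\delta}.
\]
This pair solves the continuity equation, $\mu^\delta\leq1+\delta$, and
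$\iint\mu^\delta|v^\delta|^2\leq W^2$ by Jensen's inequality. Let $P$ be the flow
of $v^\delta$ on $[-\delta,1+\delta]$, and rescale this interval to $[0,1]$. Then
$P$ is supported in a ball $B\supset\Omega_0$ that does not depend on $\delta$,
and
\[
\mu^\delta_t(P_t)\det\nabla P_t=\mu_0^\delta .
\]
For $i=0,1$ we have $\mu_i^\delta=1+\delta$ on
$\Omega_i^\delta=\{x\in\Omega_i:\dist(x,\partial\Omega_i)>\delta\}$. The open set
$G=\Omega_0^\delta\cap P_1^{-1}(\Omega_1^\delta)$ satisfies
\[
|\Omega_0^\delta\setminus G|\leq\int_{B\setminus\Omega_1^\delta}\mu_1^\delta\,dx
\leq V-|\Omega_1^\delta|+\delta|B| .
\]
So for small $\delta$ there is a finite disjoint union $D\subset G$ of closed
balls with $|D|>V-\eta$. By construction
\begin{equation}\label{eq:P}
\det\nabla P_t\geq1\text{ and }\det\nabla P_1=1\text{ on }D,\quad
P_1(D)\subset\Omega_1,\quad m_2(P,D)\leq W+C\eta .
\end{equation}

\emph{Step 2: Correction of the final shape.}
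By Theorem~\ref{thm:disc} there is a diffeomorphism $k_0$ supported in $\Omega_0$
with $k_0=g_1^{-1}P_1$ on $D$. Then $\psi=P_1^{-1}g_1k_0$ is the identity on $D$
and outside a compact set $\Kc$.

Choose concentric balls $B'\subset\subset B''\subset\subset\Omega_0$.
Theorem~\ref{thm:disc} also gives a diffeomorphism $a$ supported in $\Omega_0$
with $a(D)\subset B'$. Take a compactly supported radial isotopy that fixes $B'$
pointwise and moves $a(\Kc)$ into $B''$. Conjugating it with $a$, we obtain a
compactly supported isotopy $\iota$ with $\iota_t=\id$ on $D$ and
$\iota_1(\Kc)\subset\Omega_0$. We define
\[
f_t=P_t\,\psi\,\iota_t\,\psi^{-1}\iota_t^{-1},\qquad
k=k_0\,\iota_1\psi^{-1}\iota_1^{-1}.
\]
Then $f$ is a compactly supported isotopy, $f_t=P_t$ on $D$, and $f_1=g_1k$. The
diffeomorphism $k$ is supported in $\Omega_0$, and $\det\nabla k=1$ on $D$.

\emph{Step 3: Redistribution of the mass.}
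We have no bound for $f$ outside $D$, so we first move almost all the mass into
$D$. Fix a smooth $0\leq\zeta\leq1$ with support in the interior of $D$ and
$\int\zeta>V-\eta$. For small $\beta>0$ we define on $\ol{\Omega_0}$
\[
\varrho=\beta+c\zeta,\qquad
\tilde\varrho=(\varrho/\det\nabla k)\circ k^{-1},
\]
where $c\leq1+C\eta$ is determined by $\int_{\Omega_0}\varrho=V$. Because of
\eqref{eq:P}, we can choose $\beta$, depending on $f$, so small that
\begin{equation}\label{eq:rho}
\frac{\varrho}{\det\nabla f_t}\leq1+C\eta\ \text{ on }\ol{\Omega_0},\qquad
\int_0^1\Big(\int_{\Omega_0}\varrho|\dot f_t|^2dx\Big)^{1/2}dt\leq W+C\eta .
\end{equation}
For $t=0,1$ this gives $\varrho,\tilde\varrho\leq1+C\eta$. Both functions are
positive with mean value one. Hence they are within $C\eta^{1/2}$ of $1$ in
$L^2(\Omega_0)$. They agree near $\partial\Omega_0$.

Let $j$ be the gradient of a solution of the homogeneous Neumann problem
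$\Delta\phi=1-\varrho$ in $\Omega_0$, and let
$\tilde\jmath=j+\mathcal B(\varrho-\tilde\varrho)$. The fields
\[
\frac{j}{1-t+t\varrho},\qquad\frac{\tilde\jmath}{1-t+t\tilde\varrho}
\]
are smooth on $[0,1]\times\ol{\Omega_0}$, tangential to $\partial\Omega_0$, and
equal near $\partial\Omega_0$. We extend both in the same way to smooth compactly
supported fields and denote their flows by $X$ and $\tilde X$. These flows
preserve $\Omega_0$ and agree outside a compact subset of it. In $\Omega_0$ they
carry the density $1$ to $1-t+t\varrho$ and $1-t+t\tilde\varrho$, respectively.
Therefore
\[
m_2(X,\Omega_0)+m_2(\tilde X,\Omega_0)
\leq\int_0^1\frac{\|j\|_{L^2}+\|\tilde\jmath\|_{L^2}}{\sqrt{1-t}}\,dt
\leq C\eta^{1/2},
\]
and $k'=\tilde X_1^{-1}kX_1$ is supported in $\Omega_0$ and preserves volume.

Let $\hat h$ be the concatenation of the paths
\[
X_t,\qquad f_tX_1,\qquad g_1\tilde X_{1-t}k'.
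\]
It ends at the volume preserving map $g_1k'$, which takes $\Omega_0$ onto
$\Omega_1$. By \eqref{eq:rho} we have $m_2(\hat h,\Omega_0)\leq W+C\eta^{1/2}$ and
$\det\nabla\hat h_t\geq(1+C_0\eta)^{-1}$ on $\ol{\Omega_0}$, with
$C_0=C_0(\Omega_0,g)>0$.

Finally, let $\Lambda$ be a compactly supported isotopy with
$\Lambda_t(x)=(1+tC_0\eta)x$ on an open ball containing all
$\hat h_t(\ol{\Omega_0})$. The Jacobian of $\Lambda_1\hat h_t$ is strictly larger
than one on $\ol{\Omega_0}$, hence also nearby. For small $\eta$ the
concatenation $h$ of $\Lambda_t$, $\Lambda_1\hat h_t$, and
$\Lambda_{1-t}\hat h_1$ has all the stated properties.
\end{proof}

\section{Cutting and Shearing}\label{sec:cut}

We first push the fluid off a family of rays. This is the step that forces
$p\leq d$.

\begin{lem}\label{lem:needle}
Let $0<a\leq b$, let $Z\subset\R^{d-1}$ be closed and discrete, and let $\eta>0$.
Let $\Sigma_\eta$ be the $\eta$-neighborhood of
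$[-a,b]\times(Z\cap[-a,a]^{d-1})$. There is an incompressible isotopy $N$
supported in $\Sigma_\eta$ with
\[
N_1([-a,a]^d)\subset U(b,Z),\qquad\ell(N,\R^d)+m_d(N,\R^d)\leq\eta .
\]
\end{lem}

\begin{proof}
Let $\chi$ be smooth with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$.
For small $r>0$ and large $L$ put
\[
\phi(x)=\chi\big(L^{-1}\log(r/|x|)\big),\qquad
v=\big(\partial_2(x_2\phi),-\partial_1(x_2\phi),0,\dots,0\big).
\]
The field $v$ is smooth and divergence free. It vanishes for $|x|\geq r$, equals
$e_1$ near $0$, and is parallel to $e_1$ on the $x_1$-axis. We have $|v|\leq C$
and $|\nabla v|\leq C/(L|x|)$, and $\nabla v=0$ for $|x|<re^{-L}$. Hence
$\|v\|_{L^d}\leq Cr$ and $\|\nabla v\|_{L^d}^d\leq CL^{1-d}$.

Let $s(t)$ run linearly from $-a-\eta/2$ to $b$, and let $N$ be the flow of
\[
\dot s\sum_{z\in Z\cap[-a,a]^{d-1}}v\big(x-(s(t),z)\big).
\]
For small $r$ the summands have disjoint supports, which meet no other line of
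$\R\times Z$. For each $z$ in the sum, $N_1$ maps $(-\infty,s(0)]\times\{z\}$
onto $(-\infty,b]\times\{z\}$. The other lines are fixed and miss $[-a,a]^d$.
This proves the inclusion. The estimate holds for small $r$ and large $L$.
\end{proof}

We note that $N_1(A)\subset A\cup\Sigma_\eta$ for every set $A$, and that
$|\Sigma_\eta|\to0$ as $\eta\to0$. Next we inflate closely spaced rays in order
to open a gap along a hyperplane.

\begin{lem}\label{lem:open}
Let $1\leq a<b$, $T\geq1$, $c_1<\dots<c_J$, and $0<\delta\leq1$ with
$c_{j+1}-c_j>4\delta$. Put $c_0=-\infty$, $c_{J+1}=\infty$, and
\[
Z=\{c_1,\dots,c_J\}\times\delta\Z^{d-2},\qquad B=(-a,a)^d,\qquad
\tilde c_j=c_j+2j\delta T .
\]
There is a $U(b,Z)$-path $E_t$, $t\in[0,T]$, with the following properties, where
$C,c>0$ depend only on $d$ and $a$.
\begin{enumerate}
\item[(i)] $|E_t(x)-x|\leq CJ\delta T$, and $\ell(E,\cdot)$, $m_d(E,\cdot)$ are
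finite on bounded sets.
\item[(ii)] $\ell(E,B)\leq C(J\delta)^{1/d}$ and $m_d(E,B)\leq CJ\delta T$.
\item[(iii)] Let $x\in B\cap U(b,Z)$ and $y=E_T(x)$. Then $x_2-c_j$ and
$y_2-\tilde c_j$ have the same sign for every $j$. If
$|y_2-\tilde c_j|\leq\delta$, then $|x_2-c_j|\leq\delta e^{-cT}$. If
$c_j+2\delta\leq x_2\leq c_{j+1}-2\delta$, then $y=x+(2j+1)\delta Te_2$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: A row of sources.}
Let $n=d-2$, $z=(s,y)\in\R\times\R^n$, and $\Gamma=\{0\}\times\Z^n$. We construct
a smooth divergence free field $w=(w_0,w')$ on $\R^{n+1}\setminus\Gamma$, which is
$\Z^n$-periodic in $y$ and satisfies
\begin{enumerate}
\item[(a)] $w=(\sign s,0)$ for $|s|\geq2$,
\item[(b)] $w_0$ is odd in $s$, and $w_0\geq cs$ for $0<s\leq2$,
\item[(c)] $w-\kappa_nz/|z|^{n+1}$ is smooth near $0$, where $\kappa_n=2/|S^n|$.
\end{enumerate}
For $n=0$ we take $w=\sign s$. For $n\geq1$ let $0\le\chi\le1$ be an even cut-off
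function with $\chi=1$ on $[-1,1]$ and support in $[-2,2]$. With
$b_k(s)=\chi(s)\sign(s)e^{-2\pi|k||s|}$ we put, for $s\neq0$,
\[
w=(\sign s,0)+\sum_{k\in\Z^n\setminus\{0\}}
\Big(b_k(s)\cos(2\pi k\cdot y),\,-\frac{b_k'(s)\,k}{2\pi|k|^2}\sin(2\pi k\cdot y)\Big).
\]
Every term is divergence free, and (a) holds. For $|s|<1$ this field is the
gradient of
\[
|s|-\sum_{k\neq0}\frac{e^{-2\pi|k||s|}}{2\pi|k|}\cos(2\pi k\cdot y),
\]
whose Laplacian is twice the sum of the Dirac measures on $\Gamma$. This gives
smoothness off $\Gamma$ and (c). For $s>0$, Poisson's summation formula yields
\[
w_0=1-\chi(s)+\chi(s)\sum_{k\in\Z^n}\frac{\kappa_ns}{(s^2+|y-k|^2)^{(n+1)/2}},
\]
which implies (b).

Let $\phi_t$ be the flow of $w$. By (c), $\frac d{dt}|\phi_t|^{n+1}\geq c$ as long
as $\phi_t$ lies in a small fixed ball around $0$. So no trajectory enters this
ball or one of its translates by $\Gamma$, and $w$ is bounded outside these
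balls. Thus $\phi_t$ is defined on $\R^{n+1}\setminus\Gamma$ for all $t\geq0$. It
is injective and volume preserving, and
\[
|\phi_t(z)-z|\leq C(1+t),\qquad\dist(\phi_t(z),\Gamma)^{d-1}\geq c\min(t,1).
\]
By (a) and (b), the sign of $s$ is constant along trajectories, and
\begin{equation}\label{eq:escape}
|s(0)|\leq e^{-ct}|s(t)|\qquad\text{if }|s(t)|\leq2 .
\end{equation}
We have $|\nabla w|\leq C\dist(\cdot,\Gamma)^{1-d}$, and $\nabla w=0$ for $|s|>2$.
We change variables and use the lower bound for the distance, together with
\eqref{eq:escape} if $t\geq1$. This gives
\begin{equation}\label{eq:w}
\int_{\R\times(0,1)^n}|\nabla w(\phi_t(z))|^d\,dz\leq Ct^{1-d}e^{-ct}
\qquad\text{for }t>0 .
\end{equation}
The $d$-th root of the right-hand side is integrable on $(0,\infty)$. We also
have $|w|\leq C(1+|\nabla w|)$ by (c).

\emph{Step 2: Several rows.}
For $x'\notin Z$ let $c_j$ be a point closest to $x_2$, and put
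\[
\mathcal E_t(x')=(c_j+2j\delta t,0)+\delta\,\phi_t\big((x'-(c_j,0))/\delta\big).
\]
By (a), $\mathcal E_t$ is the translation by $((2j+1)\delta t,0)$ on the layer
$c_j+2\delta\leq x_2\leq c_{j+1}-2\delta$. The strip $|x_2-c_j|<2\delta$ is mapped
injectively into the strip between the images of the two adjacent layers. Hence
$\mathcal E_t$ is well defined, smooth, injective, and volume preserving.

Let $\theta=\theta_0^d$, where $0\leq\theta_0\leq1$ is smooth, equal to $1$ on
$(-\infty,a]$, and equal to $0$ on $[b,\infty)$. Then
\[
E_t(x)=\big(x_1,\mathcal E_{t\theta(x_1)}(x')\big),
\]
understood as the identity for $x_1>b$, is a $U(b,Z)$-path. On $B$ we have
$\theta=1$, and $B$ meets at most $CJ\delta^{2-d}$ periodicity cells. Rescaling a
cell produces the factor $\delta^{d-1}$. Thus (ii) follows from \eqref{eq:w}.
Statement (iii) and the bound for the displacement follow from Step~1.

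It remains to consider the region where $0<\theta<1$. At the point $y=E_t(x)$ the
velocity is $\big(0,\delta\theta(y_1)[(2j,0)+w(\xi)]\big)$, where
\[
\xi=\delta^{-1}\big(y'-(c_j+2j\delta t\theta(y_1),0)\big)
=\phi_{t\theta(x_1)}\big((x'-(c_j,0))/\delta\big).
\]
The velocity and its gradient are therefore bounded by
$C'(\theta+|\theta'|)(1+|\nabla w(\xi)|)$, with $C'$ depending on all parameters.
Since $(\theta+|\theta'|)^d\leq C'\theta^{d-1}$, estimate \eqref{eq:w} at time
$t\theta$ bounds their $L^d$-norms on a bounded set by a multiple of
$1+t^{1/d-1}$. This completes the proof of (i).
\end{proof}

For $\gamma,r\in(0,1]$ let $\Theta$ be the piecewise translation
\begin{equation}\label{eq:Theta}
\Theta(x)=x+4\gamma ri\qquad\text{for }x\in r(2i+Q),\ i\in\Z^d,
\end{equation}
which moves the open cubes of a grid apart.

\begin{lem}\label{lem:cut}
Let $B=(-a,a)^d$ with $a\geq2$, let $\eps>0$, and let $\Kc\subset B$ be a compact
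subset of the domain of $\Theta$. There is an incompressible isotopy $M$ with
\[
M_1=\Theta\text{ on }\Kc,\quad\ell(M,B)\leq\eps,\quad m_d(M,B)\leq C\gamma,\quad
M_t(B)\subset CQ ,
\]
where $C$ depends only on $a$ and $d$.
\end{lem}

\begin{proof}
We first separate the cubes in the direction $e_2$. We apply
Lemma~\ref{lem:open} with $b=a+1$ and $T=2\gamma r/\delta$, the $c_j$ being the odd
multiples of $r$ in $(-a,a)$. Then $J\delta T\leq C\gamma$. We fix $\delta$ so
small that $\ell(E,B)\leq\eps/(2d)$ and that $\Kc$ has distance larger than
$2\delta$ from the hyperplanes $x_2=c_j$.

Let $N$ be given by Lemma~\ref{lem:needle}, and let $P$ be the extension of $E$
from $N_1(\ol B)$ given by Lemma~\ref{lem:ext}. The concatenation of $N_t$ and
$P_tN_1$ has $\ell$-length on $B$ at most
\[
\eta+\ell(E,B)+\ell(E,\Sigma_\eta).
\]
By \eqref{eq:small} this is at most $\eps/d$ for small $\eta$. In the same way its
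$m_d$-length is at most $C\gamma$. For small $\eta$ we also have $N_1=\id$ on
$\Kc$. We append the translation by $-2\gamma r(J+1)e_2$. By
Lemma~\ref{lem:open}(iii) the final map is then $x\mapsto x+4\gamma ri_2e_2$ on
$\Kc\cap r(2i+Q)$. During the motion $B$ stays in a cube whose size depends only
on $a$ and $d$.

We repeat this construction for each of the other coordinates, each time with
the larger cube and the current image of $\Kc$.
\end{proof}

The next lemma is the central step. It shears a cube, as a set, at arbitrarily
small cost. The shear is first concentrated in slabs of volume fraction $\sigma$.
These slabs are cut free, shortened and thickened, sheared in this state, and
restored. The total cost is of order $\sigma^{1/d}|\log\sigma|+\sigma^{1/3}$.

\begin{lem}\label{lem:shear}
Let $0<\rho\leq\frac1{10}$, $Q_n=(1+n\rho)Q$, and $S_t=I+t\alpha\,e_i\otimes e_j$
with $i\neq j$ and $|\alpha|\leq\rho/4$. For every $\eps>0$ there are a smooth
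function $s\colon[0,1]\to[0,1]$ with $s(0)=0$, $s(1)=1$ and an incompressible
isotopy $k$ supported in $Q_8$ such that $k_1$ is supported in $Q$ and the path
$\Phi_t=S_{s(t)}k_t$ satisfies $\ell(\Phi,Q)<\eps$.
\end{lem}

\begin{proof}
We may assume $(i,j)=(1,2)$. We will choose, in this order, a small
$\sigma\in(0,\frac12)$, a function $\xi\in C_0^\infty(Q)$ with $0\leq\xi\leq1$, and
small numbers $\omega,\delta,\eta>0$. In this proof $C$ depends only on $d$.

\emph{Step 1: A staircase.}
Let $\kappa\colon\R\to\R$ be smooth with $\kappa(y+1)=\kappa(y)+1$ and
\[
0\leq\kappa'\leq2/\sigma,\qquad\supp\kappa'\subset(0,\sigma)+\Z,\qquad
\int_0^1(\kappa(y)-y)\,dy=0 .
\]
We put $f(y)=\alpha\omega\kappa(y/\omega)$ and
$\psi(y)=\int_0^y(f(z)-\alpha z)\,dz$. Then
\begin{equation}\label{eq:psi}
|\psi|\leq\omega^2,\quad|\psi'|\leq\omega,\quad|\psi''|+|f'|\leq C/\sigma,\quad
|f''|\leq C(\sigma)/\omega .
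\end{equation}
For a test function $\chi$ we consider the solenoidal field
\[
v_\chi=\big(\partial_2(\chi\psi(x_2)),-\partial_1(\chi\psi(x_2)),0,\dots,0\big).
\]
Fix $\chi\in C_0^\infty(Q_6)$ with $\chi=1$ on $Q_5$. Let $K$ be the flow of
$v_\chi$ and let $G_t=S_tK_t$. For $\omega<\rho$ we have
\begin{equation}\label{eq:G}
G_t(x)=x+tf(x_2)e_1,\quad|f(x_2)|<\rho\qquad\text{for }x\in Q_4 .
\end{equation}

Let $K'$ be the flow of $v_{\xi-\chi}$. This field tends to zero uniformly as
$\omega\to0$, and it equals $-v_\chi$ off $\supp\xi$. So for small $\omega$ the map
$K_1K_1'$ is supported in $Q$, and $K_t'(Q)\subset Q_1$. The second component of
$v_{\xi-\chi}$ is $O(\omega^2)$. Hence \eqref{eq:chain}, \eqref{eq:psi}, and
\eqref{eq:G} give $|\Rt[G_1K']|\leq C\sigma^{-3}$ on $Q$ for small $\omega$.
Moreover, $\Rt[G_1K']=0$ in the interior of $\{\xi=1\}$. We can thus fix first
$\xi$ and then $\omega$ such that
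\begin{equation}\label{eq:last}
\ell(G_1K',Q)\leq\sigma .
\end{equation}

\emph{Step 2: Deformation of the slabs.}
Let $c_1<\dots<c_J$ be the numbers $l\omega$ and $(l+\sigma)\omega$ with $l\in\Z$,
$|l|\leq3/\omega$. The intervals $(c_j,c_{j+1})$ with odd $j$ have total length at
most $C\sigma$. For small $\delta$,
\begin{equation}\label{eq:supp}
\supp f'\cap[-2,2]\subset\bigcup_{j\text{ odd}}(c_j+2\delta,c_{j+1}-2\delta).
\end{equation}
Let $E$, $Z$, and $\tilde c_j$ be as in Lemma~\ref{lem:open} with $a=1+\rho$,
$b=1+2\rho$, and $T=\delta^{-1/2}$. Put $U=U(1+2\rho,Z)$.

Choose a smooth $0\leq q\leq1$ with $|q'|\leq1/\delta$ which, on
$[\tilde c_j+\delta,\tilde c_{j+1}-\delta]$, equals $1$ for odd $j$ and $0$ for
even $j$. For $0\leq t\leq\tau:=\frac23|\log\sigma|$ we define the volume
preserving maps
\[
A_t(y)=\Big(e^{-tq(y_2)}y_1,\ \int_0^{y_2}e^{tq(z)}\,dz,\ y_3,\dots,y_d\Big).
\]
A direct computation gives
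\begin{equation}\label{eq:A}
\Rt[A]=q\,(e_2\otimes e_2-e_1\otimes e_1)-y_1q'e^{-2tq}\,e_1\otimes e_2 .
\end{equation}
Let $F_t$, $t\in[0,1]$, be the $U$-path obtained by concatenating $E_t$ and
$A_tE_T$.

The map $A_t$ does not increase $|y_1|$. It changes $y_2$ by at most
\[
e^\tau|\{q\neq0\}|\leq C\sigma^{1/3}+Ce^\tau J\delta T ,
\]
and $\delta T\to0$ as $\delta\to0$. So for small $\sigma$ and then small $\delta$
we have $F_t(Q_5\cap U)\subset Q_6$ for all $t$.

By Lemma~\ref{lem:open}(iii), the points of $Q_1$ that $E_T$ maps into
$\{q(y_2)\neq0\}$ have measure at most $C(\sigma+J\delta)$. Those mapped into
$\{q'(y_2)\neq0\}$ have measure at most $CJ\delta e^{-cT}$. Thus \eqref{eq:A}
yields
\[
\ell(F,Q_1)\leq C(J\delta)^{1/d}+C\tau(\sigma+J\delta)^{1/d}
+C\tau\delta^{-1}(J\delta e^{-cT})^{1/d}.
\]
We fix $\delta$ so small that
\begin{equation}\label{eq:F}
\ell(F,Q_1)\leq C\sigma^{1/d}|\log\sigma| .
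\end{equation}
By Lemma~\ref{lem:open}(i) we also have $\ell(F,Q_5)<\infty$.

\emph{Step 3: Shear of the deformed slabs.}
Let $U'=Q_4\cap U(1+3\rho,Z)$. By \eqref{eq:G} we have
$G_t(U')\subset Q_5\cap U$. We claim that
\begin{equation}\label{eq:mid}
|\Rt[F_1G]|\leq C\sigma^{1/3}\ \text{ on }Q\cap U'\setminus\mathcal Z,\qquad
\ell(F_1G,Q)\leq C\sigma^{1/3},
\end{equation}
after decreasing $\delta$ if necessary. Here $\mathcal Z$ is the set of points of
$Q$ that $E_T$ maps into one of the bands $|y_2-\tilde c_j|\leq\delta$, so that
$|\mathcal Z|\leq CJ\delta e^{-cT}$.

On $Q_1$ the map $E_T$ has the form $(x_1,\mathcal E_T(x'))$. By \eqref{eq:supp},
$f$ is constant on each strip $|x_2-c_j|\leq2\delta$ that meets $Q$, and between
these strips $\mathcal E_T$ is a translation. Hence $f(x_2)=\tilde f(y_2)$ for
$y=E_T(x)$, where $\tilde f$ is smooth, $|\tilde f|\leq1$,
$|\tilde f'|\leq C/\sigma$, and $q=1$ on $\supp\tilde f'$. On $Q$, the velocity of
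$F_1G_t$ at the point $A_\tau(y)$ is therefore $e^{-\tau q(y_2)}\tilde f(y_2)e_1$,
and
\[
\Rt[F_1G]=e^{-2\tau q}\big(\tilde f'-\tau q'\tilde f\big)\,e_1\otimes e_2 .
\]
The first term is at most $Ce^{-2\tau}/\sigma=C\sigma^{1/3}$. The second one is at
most $\tau/\delta$ and vanishes off $\mathcal Z$. Since
$\delta^{-1}|\mathcal Z|^{1/d}\to0$ as $\delta\to0$, this proves \eqref{eq:mid}.

We also need
\begin{equation}\label{eq:midfinite}
\ell(F_1G,Q_4)<\infty .
\end{equation}
Since $A_\tau$ is smooth, it suffices by \eqref{eq:chain} to bound the velocity of
$E_TG_t$ and its gradient in $L^d$. Away from the rays both are bounded. Near a
ray $f$ is constant. There, in the notation of the proof of
Lemma~\ref{lem:open}, the velocity at the point $y$ is
\[
f\cdot\big(1,\ \delta T\theta'(y_1)[(2j,0)+w(z)]\big),\qquad
z=\delta^{-1}\big(y'-(c_j+2j\delta T\theta(y_1),0)\big).
\]
Together with its gradient it is bounded by a multiple of
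$1+(|\theta'|+|\theta''|)|\nabla w(z)|$. The function $\theta_0$ in that proof was
arbitrary, and we take it to be the square of a smooth function. Then
$(|\theta'|+|\theta''|)^d\leq C'\theta^{d-1}$, and \eqref{eq:w} at time $T\theta$
gives \eqref{eq:midfinite}.

\emph{Step 4: The isotopy.}
Let $N$ be given by Lemma~\ref{lem:needle} with $a=1$, $b=1+3\rho$, and
$\eta<\rho$. It is supported in $\Sigma_\eta\subset Q_4$, and
$N_1(\ol Q)\subset U'$. So $\Kc=\bigcup_tG_tN_1(\ol Q)$ is a compact subset of
$Q_5\cap U$. By Lemma~\ref{lem:ext} there is an incompressible isotopy $P$
supported in $Q_6$ with $P_t=F_t$ near $\Kc$. Let $\Phi$ be the concatenation of
the six paths
\[
N_t,\quad P_tN_1,\quad P_1G_tN_1,\quad P_{1-t}G_1N_1,\quad G_1N_{1-t},\quad
G_1K_t' .
\]
It is incompressible and ends at $S_1K_1K_1'$. If $x\notin Q_7$, then
$S_tx\notin Q_6$ for all $t$. At such a point the six paths equal $x$, $x$, $S_tx$,
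$S_1x$, $S_1x$, $S_1x$. Hence $\Phi_t=S_{s(t)}k_t$, where $k$ is supported in $Q_8$
and $k_1=K_1K_1'$ is supported in $Q$.

Now let $\eta\to0$, and note that $F$ and $G$ do not depend on $\eta$. The lengths
of the first and the fifth path tend to zero by Lemma~\ref{lem:needle} and
\eqref{eq:chain}. Since $N_1(Q)\subset Q\cup\Sigma_\eta$ and $G_1(Q)\subset Q_1$,
the second, third, and fourth path have total length at most
\[
2\ell(F,Q_1)+\ell(F_1G,Q)+\ell(F,\Sigma_\eta)+\ell(F_1G,\Sigma_\eta)
+\ell(F,G_1(\Sigma_\eta)).
\]
The last three terms tend to zero by \eqref{eq:small} and \eqref{eq:midfinite}.
From \eqref{eq:last}, \eqref{eq:F}, and \eqref{eq:mid} we conclude that
\[
\limsup_{\eta\to0}\ell(\Phi,Q)\leq C\big(\sigma^{1/d}|\log\sigma|+\sigma^{1/3}\big),
\]
which is less than $\eps$ for small $\sigma$.
\end{proof}

\begin{lem}\label{lem:linear}
Let $L\colon[0,1]\to SL(d)$ be smooth, $\gamma\in(0,1]$, and $\eps>0$. There is an
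incompressible isotopy $k$ supported in $(1+\gamma)Q$ such that $k_1$ is supported
in $Q$ and
\[
\sup_{t\in[0,1]}\|\Rt[Lk]\|_{L^d(Q)}<\eps .
\]
\end{lem}

\begin{proof}
Let $\rho=\gamma/10$ and $Q_n=(1+n\rho)Q$. Fix $\chi\in C_0^\infty(Q_{10})$ with
$\chi=1$ on $Q_9$. For $B\in SL(d)$ near $I$ let $X=\log B$, and let $\hat B$ be
the time-one flow of the solenoidal field
\[
d^{-1}\Div\big(\chi\,(Xx\otimes x-x\otimes Xx)\big),
\]
which equals $Xx$ on $Q_9$. There is a neighborhood $\mathcal U$ of $I$ on which
$\hat B$ depends smoothly on $B$ and $\hat B=B$ on $Q_8$. Moreover,
$\hat I=\id$.

A matrix in $SL(d)$ close to $I$ is a product of a bounded number of matrices
$S^{ij}(\alpha)=I+\alpha e_i\otimes e_j$, $i\neq j$, with small $\alpha$. This
follows from Gaussian elimination and the identity
\[
\diag(\lambda,\lambda^{-1})=S^{12}(\alpha)S^{21}(\beta)S^{12}(-\alpha/\lambda)
S^{21}(-\beta\lambda),\qquad\lambda=1+\alpha\beta,
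\]
used with $|\alpha|=|\beta|$. We choose a fine partition $(t_l)$ of $[0,1]$ and
factor each $L_{t_l}^{-1}L_{t_{l+1}}$ in this way.

Starting from $L_0$, we apply Lemma~\ref{lem:shear} to the factors one after the
other. Suppose that the map reached so far is $L'k'$, where $L'$ is a matrix and
$k'$ is volume preserving and supported in $Q$. We then continue with
$L'S_{s(t)}k_tk'$. Since $k'(Q)=Q$, this path has arbitrarily small length on $Q$,
and its endpoint has the same form.

We parametrize the $l$-th group of factors on $[t_l,t_{l+1}]$, constant near the
endpoints and with speed less than $\eps$. The result is a smooth path
$\tilde L_t\tilde k_t$ with $\tilde L_{t_l}=L_{t_l}$, where $\tilde k$ is supported
in $Q_8$ and $\tilde k_1$ is supported in $Q$. If the partition is fine enough,
then $B_t=L_t^{-1}\tilde L_t\in\mathcal U$ for all $t$. The isotopy
$k_t=\hat B_t\tilde k_t$ satisfies $L_tk_t=\tilde L_t\tilde k_t$ on $Q$ and
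$k_1=\tilde k_1$.
\end{proof}

\section{Least Action}\label{sec:main}

We now turn the isotopy of Theorem~\ref{thm:approx} into an incompressible one.
The drop is cut into small cubes, and the expansion is taken up by the gaps
between them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps>0$, let $h$ be given by Theorem~\ref{thm:approx}, and put
$J_t=\det\nabla h_t$. Let $\mathcal N$ be a compact neighborhood of
$\ol{\Omega_0}$ on which $J_t\geq1$. We will choose $\gamma$ small depending on
$h$, and then $r$ small. With $x^i=2(1+2\gamma)ri$, $i\in\Z^d$, we consider the
cubes
\[
Q^i=x^i+rQ,\qquad O^i=x^i+(1+\gamma)rQ,\qquad\tilde O^i=x^i+(1+2\gamma)rQ .
\]
The $\tilde O^i$ are disjoint, and the map $\Theta$ from \eqref{eq:Theta} takes
$r(2i+Q)$ to $Q^i$. Let $\mathcal I$ be the set of $i$ for which $r(2i+Q)$ meets
$\Omega_0$, and let $\mathcal I_0$ be the set of $i$ for which it is contained in
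$\Omega_0$. For small $\gamma$ and $r$ we have $\tilde O^i\subset\mathcal N$ for
all $i\in\mathcal I$.

\emph{Step 1: Restoring incompressibility.}
For $a\in\R^d$ we define $\phi^a_t(x)\in\R$ and $H_t^a$ by
\[
\int_{a_1}^{\phi_t^a(x)}J_t(s,x')\,ds=x_1-a_1,\qquad
H_t^a(x)=h_t(\phi_t^a(x),x').
\]
Then $H^a$ is an incompressible isotopy that depends smoothly on $a$, with
$H^a_t(a)=h_t(a)$ and $H_1^a=h_1$.

For $i\in\mathcal I$ choose $\chi_i\in C_0^\infty(\tilde O^i)$ with
$0\leq\chi_i\leq1$, $\chi_i=1$ near $\ol{O^i}$, and
$(x_1-x_1^i)\partial_1\chi_i\leq0$. Put
\[
Y_t(x)=x+\sum_{i\in\mathcal I}\chi_i(x)\big(\phi_t^{x^i}(x)-x_1\big)e_1 .
\]
On $\tilde O^i$ the number $\phi_t^{x^i}(x)$ lies between $x_1^i$ and $x_1$,
because $J_t\geq1$ there. Hence $\partial_1\chi_i\,(\phi_t^{x^i}-x_1)\geq0$, and
the first component of $Y_t$ has a positive derivative with respect to $x_1$. So
$Y$ is an isotopy, and $Y_1=\id$.

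The isotopy $hY$ has compact support. Its Jacobian equals one near each
$\ol{O^i}$, $i\in\mathcal I$, and everywhere for $t=0,1$. We apply
Lemma~\ref{lem:moser} to this Jacobian on the connected set
$\R^d\setminus\bigcup_{i\in\mathcal I}\ol{O^i}$. Then $\Psi=hY\Pi$ is an
incompressible isotopy with
\[
\Psi_t=H_t^{x^i}\ \text{ on }O^i\text{ for }i\in\mathcal I,\qquad\Psi_1=h_1 .
\]

\emph{Step 2: Removing the dissipation.}
Let $L_t^a=\nabla H_t^a(a)\in SL(d)$. For a fixed isotopy $k$, the quantity
$\sup_t\|\Rt[L^ak]\|_{L^d(Q)}$ is continuous in $a$. By Lemma~\ref{lem:linear} and
compactness, a finite family of isotopies $k$ therefore suffices to obtain the
conclusion of that lemma for all paths $L^a$, $a\in\mathcal N$. This family does
not depend on $r$.

For $i\in\mathcal I_0$ let $k^i$ be a member of the family that serves for
$a=x^i$, and put
\[
K_t(x)=x^i+r\,k_t^i\big((x-x^i)/r\big)\qquad\text{for }x\in O^i .
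\]
Elsewhere let $K_t=\id$. Then $\dot K=O(r)$ and $\Rt[K]=O(1)$ as $r\to0$. Thus
\eqref{eq:chain} gives
\[
\Rt[\Psi K](x)=\Rt[L^{x^i}k^i]\big((x-x^i)/r\big)+O(r)\qquad
\text{for }x\in Q^i,\ i\in\mathcal I_0 .
\]
On the cubes $Q^i$ with $i\in\mathcal I\setminus\mathcal I_0$, the matrix
$\Rt[\Psi K]$ is bounded in terms of $h$. The part of $\Theta(\Omega_0)$ in these
cubes has measure tending to zero as $r\to0$. Furthermore,
\[
\partial_t(\Psi_tK_t)=\dot h_t(x^i)+O(r)\qquad\text{on }Q^i,\ i\in\mathcal I,
\]
and $|\Theta(x)-x|\leq C\gamma$ on $\Omega_0$. Hence for small $\gamma$ and then
small $r$,
\begin{equation}\label{eq:core}
\ell(\Psi K,\Theta(\Omega_0))\leq C\eps,\qquad
m_2(\Psi K,\Theta(\Omega_0))\leq W+2\eps,
\end{equation}
where $C$ depends only on $\Omega_0$.

\emph{Step 3: Opening and closing the cuts.}
The map $K_1$ is supported in $\bigcup_{i\in\mathcal I_0}Q^i$. Choose a compact
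set $\Kc\subset\Omega_0$ in the domain of $\Theta$ such that $K_1=\id$ outside
$\Theta(\Kc)$ and $|\Omega_0\setminus\Kc|$ is small. Let $M$ be given by
Lemma~\ref{lem:cut} for a fixed cube $B\supset\Omega_0$, with
$\ell(M,B)\leq\gamma$. Then $k'=M_1^{-1}K_1M_1$ preserves volume and is the
identity outside $\Kc$. In particular $k'(\Omega_0)=\Omega_0$.

Let $\Phi$ be the concatenation of
\[
M_t,\qquad\Psi_tK_tM_1,\qquad h_1M_{1-t}k' .
\]
It is incompressible, and $\Phi_1(\Omega_0)=h_1k'(\Omega_0)=\Omega_1$. So $\Phi$
is admissible.

By Lemma~\ref{lem:cut} and \eqref{eq:chain}, the first and the third path
contribute at most $C(h,B)\gamma$ to $\ell$ and to $m_2$. We may assume that
$\gamma$ was chosen so that this is at most $\eps$. For the second path we note
that $M_1(\Omega_0)$ is the union of $\Theta(\Kc)$ and a set of measure
$|\Omega_0\setminus\Kc|$. The isotopy $\Psi K$ is smooth, has compact support, and
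does not depend on $\Kc$. For sufficiently large $\Kc$ we therefore obtain from
\eqref{eq:core}
\[
\ell(\Phi,\Omega_0)\leq C\eps,\qquad m_2(\Phi,\Omega_0)\leq W+4\eps .
\]
We reparametrize $\Phi$ with respect to the speed
$\|u\|_{L^2(\Omega_t)}+\eps^{-1/2}\|\nabla u\|_{L^d(\Omega_t)}$, so that this
speed is at most $W+C\eps^{1/2}$ for all $t$. Since $\eps$ was arbitrary,
\eqref{eq:main} follows. Together with \eqref{eq:lower} and H\"older's inequality
it gives the value of the infimum.

\emph{Step 4: Minimizers.}
A translation with constant velocity is a minimizer. Conversely, let
$\mathcal A_{\nu,p}(\Phi)=W^2$. We argue as in \cite{LPS}. Equality in
\eqref{eq:lower} implies $\Phi_t=(1-t)\id+t\Phi_1$ on $\Omega_0$, and $\Phi_1$ is
the optimal map. By Theorem~\ref{thm:OT}, $\nabla\Phi_1$ is symmetric and positive
definite. Since $\det((1-t)I+t\nabla\Phi_1)=1$ for all $t$, the strict concavity
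of $\log\det$ gives $\nabla\Phi_1=I$. As $\Omega_0$ is connected, $\Phi_1$ is a
translation on it.
\end{proof}

For $p>d$ the free boundary cannot approach an interior particle without
dissipation. This is the reason for the second theorem.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\beta=d/p<1$. By the inequalities of Korn and Morrey, a smooth field $u$
differs on a ball $B$ of radius $r$ from an infinitesimal rigid motion by at most
$Cr^{1-\beta}\|\De u\|_{L^p(B)}$. Rigid motions preserve distances. For an
admissible $\Phi$ and $x\neq y$ it follows that
\begin{equation}\label{eq:dist}
\Big|\frac d{dt}|\Phi_t(x)-\Phi_t(y)|^\beta\Big|
\leq C_1\|\De u(t)\|_{L^p(\Omega_t)}
\end{equation}
at all times at which the open ball with center $\Phi_t(x)$ and radius
$|\Phi_t(x)-\Phi_t(y)|$ lies in $\Omega_t$. Here $C_1=C_1(d,p)$.

Put $\Lambda=C_1\int_0^1\|\De u\|_{L^p(\Omega_t)}\,dt$. For $x\in\Omega_0$ the
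function
\[
r_x(t)=\dist(\Phi_t(x),\partial\Omega_t)
=\min_{y\in\partial\Omega_0}|\Phi_t(x)-\Phi_t(y)|
\]
is positive and Lipschitz continuous. Wherever it is differentiable, its
derivative is that of $|\Phi_t(x)-\Phi_t(y)|$ for a minimizing $y$. So
\eqref{eq:dist} yields $r_x(t)^\beta\geq r_x(0)^\beta-\Lambda$. If
$|x-y|^\beta+2\Lambda<r_x(0)^\beta$, a continuity argument now shows that
\eqref{eq:dist} applies to $x$ and $y$ for all $t$. Hence
\begin{equation}\label{eq:iso}
\big||\Phi_1(x)-\Phi_1(y)|^\beta-|x-y|^\beta\big|\leq\Lambda .
\end{equation}

Suppose that $\mathcal A_{\nu,p}(\Phi^n)\to W^2$ for admissible isotopies
$\Phi^n$. By \eqref{eq:lower}, the corresponding numbers $\Lambda_n$ tend to zero
and $\int_{\Omega_0}|\Phi_1^n(x)-x|^2\,dx\to W^2$. A subsequence of $(\Phi_1^n)$
converges on a countable dense subset of $\Omega_0$. By \eqref{eq:iso} it converges
at every point of $\Omega_0$, and the limit $\mathsf T$ preserves distances
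locally. Since $\Omega_0$ is connected, $\mathsf T(x)=Ax+b$ with an orthogonal
matrix $A$.

By dominated convergence, $\mathsf T$ carries Lebesgue measure on $\Omega_0$ to
Lebesgue measure on $\Omega_1$ and is optimal in \eqref{eq:lower}. By
Theorem~\ref{thm:OT}, $A$ is symmetric and positive semidefinite. Thus $A=I$ and
$\Omega_1=\Omega_0+b$.
\end{proof}

\end{document}
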